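# Breakdown of the sharp roton peak in the dynamic structure factor of superfluid ⁴He

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the dynamic structure factor $S(\vec q,\omega)$ of superfluid ⁴He close to the roton line at zero temperature, allowing for the emission of any number of long-wavelength phonons. The usual decomposition into a sharp peak and a continuum fails at the sonic point, where the largest group velocity of the roton branch equals the sound velocity. The weight of the peak vanishes there, although the roton is stable and lies well below the two-roton threshold. A renormalization group analysis gives two stable forms of the edge that replaces the peak. One is a power law with a logarithmic factor, and we obtain both exponents to all orders in the roton–phonon coupling. The other is $E^{-1}\exp(-\kappa\sqrt{|\ln E|})$, where $E$ is the distance from the edge and $\kappa$ follows from a two-loop calculation. All exponents are expressed through measurable quantities.

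## I. Introduction

At low temperature the neutron spectrum of superfluid ⁴He is commonly written as

$$S(\vec q,\omega)=Z(q)\,\delta(E)+S_m(\vec q,\omega),\qquad E=\omega-\varepsilon(q),\tag{1}$$

where $\varepsilon(q)$ is the phonon-maxon-roton energy and $S_m$ is a continuum. Pitaevskii [1] classified the thresholds at which the sharp line becomes unstable. The weight $Z$ vanishes where decay into two excitations of finite momentum sets in. It stays finite at an ordinary threshold for phonon emission.

Szwabiński and Weyrauch (SW) [2] calculated both terms of Eq. (1) in the roton region and beyond. They started from the Gavoret-Nozières theory [3] and extended the models of Refs. [4,5]. Their susceptibility is of RPA type, contains fitted interactions and omits phonons, so that a gap separates the peak from the continuum. The dynamic many-body theory of Campbell, Krotscheck and Lichtenegger [6] includes phonons and agrees well with recent measurements [7,8].

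The immediate vicinity of the line has been studied analytically. Burkova [9] showed that one-phonon emission gives the roton peak a wing linear in $E$. Iordanskii and Pitaevskii [10] treated multiphonon boundaries of the spectrum. Castin [11] analyzed the stability of a gapped quasiparticle against phonon emission and estimated its weight perturbatively. For paired Fermi gases he also worked out the kinematics of a point where the group velocity is sonic and the curvature of the dispersion vanishes. We know of no resummation of phonon emission at such a point.

Helium has a point of this kind. The roton group velocity $v$ reaches the sound velocity $c$ near $q=22\ \mathrm{nm}^{-1}$ at low pressure, but stays below $c$ near melting [7,12]. At some pressure $P_*$ the maximum of $v$ therefore just touches $c$, at a momentum $q_*$. We call $(q_*,P_*)$ the *sonic point*.

We have three aims: (a) to replace the RPA treatment near the roton line by an asymptotically exact one, (b) to show that $Z$ vanishes at the sonic point, and (c) to find the line shape that takes the place of Eq. (1).

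Sections II and III set up the model and justify it. One-phonon processes are treated in Sec. IV and multiphonon processes in Sec. V. Section VI collects the results and compares them with other calculations. Conclusions are drawn in Sec. VII. We put $\hbar=k_B=1$.

## II. Theoretical foundation

We make the usual assumptions of threshold theory. The only states close to the line are those of one roton and long-wavelength phonons. All other states can be eliminated in favor of local interactions that depend smoothly on momentum and density.

### A. Response function

Let $\Lambda$ be a small cutoff on the phonon momenta, and let $|0\rangle$ contain one roton and no phonon below $\Lambda$. Acting on the ground state, the density operator produces $|0\rangle$ with a smooth amplitude. Its other low-energy terms contain additional phonon fields or momenta and are smaller by a power of $E$. Hence

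$$S(\vec q,\omega)\simeq\mathcal A\,\langle0|\delta(\omega-H)|0\rangle ,\tag{2}$$

where $H$ is the low-energy Hamiltonian and $\mathcal A$ is smooth. We work with the Laplace transform

$$G(\tau)=\langle0|e^{-\tau[H-\varepsilon(q)]}|0\rangle,\qquad Z=\mathcal A\,G(\infty).\tag{3}$$

The same argument applies to the atomic field operators. The Beliaev Green's functions therefore have the same singularity as $S$. The one-quasiparticle, interference and two-quasiparticle terms of SW all enter through the single number $\mathcal A$.

### B. Roton–phonon interaction

In a slowly varying sound field the roton energy is $\varepsilon(q,n+\delta n)+\vec q\cdot\vec v_s$ [13]. Here $n$ is the density and $\vec v_s$ the superfluid velocity. In a volume $V$, a phonon $\vec k$ carries $\delta n=(nk/2mcV)^{1/2}$ and $\vec v_s=c\hat k\,\delta n/n$, where $m$ is the atomic mass. Eliminating the roton coordinate at fixed total momentum [14] gives

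$$H=\varepsilon_\Lambda(|\vec q-\vec K|)+\sum_{\vec k}\omega_k\,\phi^\dagger_{\vec k}\phi_{\vec k}+\Phi,\qquad \Phi=\sum_{\vec k}f_{\vec k}\,(\phi_{\vec k}+\phi^\dagger_{\vec k}),\tag{4}$$

$$f_{\vec k}=\Big(\frac{k}{2mncV}\Big)^{1/2}\Big(n\frac{\partial\varepsilon}{\partial n}+c\,\vec q\cdot\hat k\Big).\tag{5}$$

The operator $\vec K=\sum\vec k\,\phi^\dagger_{\vec k}\phi_{\vec k}$ is the total phonon momentum, and $\varepsilon_\Lambda$ is the roton energy before the soft phonons are coupled. The phonon energy is $\omega_k=ck+ak^3+\dots$. The dispersion is anomalous ($a>0$) below about 20 bar and normal above [8].

## III. Quasiparticle model

### A. Sonic point

Around the maximum of the group velocity,

$$\varepsilon_\Lambda(q_*-p)=\varepsilon_*-(c-\delta)\,p+b\,p^3+\dots,\qquad b>0 .\tag{6}$$

Thus $c-v=\delta+3bp^2$, and the sonic point is $\delta=p=0$.

The phonons that cost least energy travel almost parallel to $\vec q$. From now on $k>0$ and $K$ denote components along $\vec q$, and we put $u=ck_\perp^2/2k$. Up to an additive constant, Eq. (4) becomes

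$$H=\delta\,(p+K)+b\,(p+K)^3+\sum_{\vec k}(u+ak^3)\,\phi^\dagger_{\vec k}\phi_{\vec k}+\Phi .\tag{7}$$

Since $d^2k_\perp=2\pi k\,du/c$, the coupling enters through

$$\sum_{\vec k}f_{\vec k}^2\to3\lambda\int k^2dk\,du,\qquad \lambda=\frac{g^2}{24\pi^2mnc^2},\qquad g=cq_*+n\frac{\partial\varepsilon}{\partial n}\Big|_q .\tag{8}$$

We shall need two dimensionless couplings,

$$\alpha=\frac{\lambda}{a+b},\qquad \eta=\frac{\lambda}{a}.\tag{9}$$

To see that Eq. (7) is complete, let $k\sim p\sim\xi$ and $k_\perp\sim\delta\sim\xi^2$ with $\xi\to0$. Then $\langle\delta n^2\rangle\sim\int k\,d^3k\sim\xi^6$, so every term of Eq. (7) is of order $\xi^3$. The omitted terms are smaller:

- Quartic terms in $\varepsilon_\Lambda$ and $\omega_k$, and the transverse recoil $cK_\perp^2/2q$, are of order $\xi^4$.
- The momentum dependence of $g$ contributes $K\delta n\sim\xi^4$.
- Two-phonon vertices are of order $\delta n^2\sim\xi^6$.
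- The phonon–phonon interaction is $\int d^3r\,\delta n^3\sim\xi^{-5}\xi^9=\xi^4$.
- Phonons at finite angles must have $k\sim\xi^3$, and then $\delta n\sim\xi^6$.

### B. Renormalization

Model (7) is scale invariant, so its perturbation series contains logarithms. We list the parameters that these can affect.

The $u$ integral makes a phonon line of duration $T$ proportional to $1/T$. At fixed $k$ it diverges only when the ends of the line coincide, which adds a constant to the energy. Power divergences of the $k$ integrals shift $\varepsilon_*$, $q_*$ and $P_*$. We measure all quantities from the true sonic point.

A single roton does not change the bulk coefficient $a$. Nor is $\lambda$ renormalized. Adding a constant to $\Phi$ shifts all energies by that constant, so the vertex at zero transfer equals the frequency derivative of the inverse roton propagator. The vertex and wave-function logarithms therefore cancel.

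The singular part of $\varepsilon$ is of order $\xi^3$, and its derivatives with respect to $\delta$ and $p$ vanish at the sonic point. Thus $g$ may be computed from the physical dispersion.

Only $b$ and the normalization of $G$ remain. Let $E_\Lambda$ be the energy cutoff and $t=\ln(E_\Lambda\tau)\simeq3\ln(\Lambda/k)$. At the sonic point

$$\frac{db}{dt}=B(b),\qquad \frac{d\ln G}{dt}=-\gamma(b).\tag{10}$$

We obtain $B$ from the term proportional to $p^3\ln\Lambda$ in the roton energy. For $\delta\ge0$ and $v<c$ the flow stops when $(c-v)k\sim(a+b)k^3$. Hence

$$Z\sim\mathcal A\,G(\tau_0),\qquad \tau_0=(a+b)^{1/2}(c-v)^{-3/2},\tag{11}$$

with $G$ evaluated at the sonic point.

## IV. One-phonon processes

Emission of one phonon costs the energy $u+D(k)$, where

$$D(k)=(c-v)k+3bp\,k^2+(a+b)k^3\ \ge\ \delta k+(a+b/4)k^3 .\tag{12}$$

We take $a+b/4>0$, which holds by a wide margin in helium. The roton is then stable for $\delta\ge0$. To first order in $\lambda$ we have $S=Z[\delta(E)+W(E)]$ with

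$$W(E)=\frac{3\lambda}{E^2}\int_0^\infty k^2dk\;\theta\big(E-D(k)\big).\tag{13}$$

As $E\to0$,

$$W(E)\simeq\begin{cases}\lambda E/(c-v)^3, & v<c,\\ \lambda\,(3bp)^{-3/2}E^{-1/2}, & v=c,\ p>0,\\ \alpha/E, & \text{sonic point}.\end{cases}\tag{14}$$

The first line is the linear wing of Ref. [9]. The second belongs to the ordinary phonon threshold and is integrable. The third is not integrable. It gives $G=1-\alpha t+\dots$, so any number of phonons must be admitted.

The second-order energy is $3\lambda\int k^2\ln D(k)\,dk$ plus a constant. Put $\delta=0$ and $\beta=b/(a+b)$. The $p$-dependent part of $\ln D$ is $\ln(1+3\beta p/k+3\beta p^2/k^2)$, and its $k^{-3}$ term is $-9\beta^2(1-\beta)p^3/k^3$. Therefore

$$B=-\frac{9\lambda\,a\,b^2}{(a+b)^3}+O(\lambda\alpha\beta^2),\qquad \gamma=\alpha+O(\alpha^2).\tag{15}$$

Each further loop brings a factor $\alpha$. The remainder in $B$ contains $\beta^2$ because the energy has no logarithm at first order in $b$ (Sec. V B).

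Relative to the leading term, this remainder is of order $\alpha/(1-\beta)=\eta$. For $0<\eta\ll1$, Eq. (15) thus holds for all $b>0$ and drives $b$ to zero. For other values of $\eta$, the limits of small and large $b$ need separate calculations.

## V. Multiphonon processes

### A. No recoil

Let $a>0$, and let $H_0$ be Eq. (7) with $b=p=0$. It describes independent displaced oscillators, as in the x-ray edge problem [15]. This remains true when a source $j(s)$ is coupled to $K$. With $T=s'-s$,

$$\ln\Big\langle0\Big|{\rm T}\,e^{-\int_0^\tau(H_0-jK)\,ds}\Big|0\Big\rangle=\iint\limits_{0<s<s'<\tau}\!ds\,ds'\,\frac{3\lambda}{T}\int k^2dk\;e^{-(\delta k+ak^3)T+k\int_s^{s'}j}.\tag{16}$$

For $j=0$ this gives $\ln G=-\int W(E)(1-e^{-E\tau})\,dE$, with $W$ taken at $b=0$. At $\delta=0$ we obtain $G\propto\tau^{-\eta}$.

For $\delta=c-v>0$, introduce $E_0=\delta^{3/2}a^{-1/2}$ and write $x=E/E_0=h+h^3$. Then $W\,dE=\eta F_1(x)\,dx$ with $F_1=h/(1+h^2)^2$. Expanding the exponential gives

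$$S=Z\Big[\delta(E)+\frac1{E_0}F\Big(\frac E{E_0}\Big)\Big],\qquad F=\sum_{l\ge1}\frac{\eta^l}{l!}F_1^{*l},\tag{17}$$

where $F_1^{*l}$ is the $l$-fold convolution. We have

$$\int_0^xF_1\,dx'=\tfrac32\ln(1+h^2)-\frac{h^2}{1+h^2}\simeq\ln x-1\qquad(x\gg1).$$

It follows that $Z\propto E_0^\eta$. With Euler's constant $\gamma_E$, the limits of $F$ are

$$F\simeq\eta x\quad(x\ll1),\qquad F\simeq\frac{e^{-\eta(1+\gamma_E)}}{\Gamma(\eta)}\,x^{\eta-1}\quad(x\gg1).\tag{18}$$

### B. Weak recoil

We now expand in $b/a$ at $\delta=0$, keeping $\eta$ arbitrary. The cumulants of $K$ follow by differentiating Eq. (16). Consider a cumulant of order $l$ whose time arguments span an interval $s$. Each phonon line covering that interval contributes $k^l$, and a line of duration $T$ has a range $T-s$ of positions. Far from the ends of $[0,\tau]$ the cumulant is therefore

$$C_l(s)=\int_s^\infty\! dT\,(T-s)\frac{3\lambda}{T}\int_0^\infty\! k^{2+l}e^{-ak^3T}dk=\frac{\eta\,\Gamma(l/3)}{1+l/3}\,(as)^{-l/3}.\tag{19}$$

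Equal-time cumulants are pure powers of $\Lambda$. We remove them by introducing polynomials $A_l(K)$ through

$$e^{jK}/\langle e^{jK}\rangle=\sum_l j^lA_l/l!\,,$$

where the average is the stationary one. Rewriting the recoil energy in terms of the $A_l$ only shifts the position of the sonic point. The perturbation becomes

$$U=b\,(p^3+3p^2A_1+3pA_2+A_3),\qquad \langle U\rangle=bp^3 .\tag{20}$$

The second-order energy is $-\int_0^\infty ds\,\langle U(s)U(0)\rangle_c$. Since $\langle A_l(s)A_{l'}(0)\rangle\propto s^{-(l+l')/3}$, a logarithm requires $l+l'=3$. The two such terms are equal, and

$$\langle A_1(s)A_2(0)\rangle=C_3(s)=\frac{\eta}{2as}.$$

They contribute $-18b^2p^3(\eta/2a)\,t$. Terms with $l+l'>3$ are power divergences. The term $l=l'=1$ is cut off at $\tau_0$ and gives a relative correction of order $(b/a)^{1/2}$, without a logarithm. Thus, to all orders in $\eta$,

$$B=-9\eta\,b^2/a+O(b^3).\tag{21}$$

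To find $\gamma$ we set $p=0$. The first-order change of $\ln G$ is $-b\int_0^\tau\langle A_3(s)\rangle\,ds$. At a distance $s$ from either end of $[0,\tau]$, the phonon lines that would cross that end are missing. This lowers the $l$th cumulant of $K$ by exactly $C_l(s)$. Hence

$$\langle A_3(s)\rangle=-C_3+3C_1C_2-C_1^3=-\frac{9\eta\zeta}{2as}.$$

Using $\Gamma(1/3)\Gamma(2/3)=2\pi/\sqrt3$, the constant is

$$\zeta=\frac19-\frac{\sqrt3\,\pi}{5}\,\eta+\frac{3\,\Gamma(1/3)^3}{32}\,\eta^2 .\tag{22}$$

Adding the contributions of both ends gives

$$\gamma=\eta-9\eta\zeta\,b/a+O(b^2).\tag{23}$$

To first order in $\eta$, Eqs. (21) and (23) agree with Eq. (15), which was derived independently.

### C. Strong recoil

For $b\gg|a|,\lambda$, Eq. (15) gives $B\simeq-9\lambda a/b$. The two-loop term is of order $\lambda^2/b$ and must be kept. Higher loops are $O(b^{-2})$. In the two-loop term we may set $a=0$.

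Write $D_i=D(k_i)$, $D=D(k_1+k_2)$ and

$$R=D-D_1-D_2=3bk_1k_2(k_1+k_2+2p).$$

With $\Delta_i=u_i+D_i$, fourth-order Rayleigh-Schrödinger theory gives

$$\varepsilon^{(4)}=\sum_{\vec k_1,\vec k_2}f_1^2f_2^2\left[\frac1{\Delta_1\Delta_2^2}-\frac{(\Delta_1^{-1}+\Delta_2^{-1})^2}{2(\Delta_1+\Delta_2+R)}\right]=\frac{9\lambda^2}{2}\int k_1^2k_2^2\,I\,dk_1dk_2 ,$$

$$I=\int_{D_1}^\infty\! d\Delta_1\int_{D_2}^\infty\! d\Delta_2\,\frac{R\,(\Delta_1+\Delta_2)}{\Delta_1^2\Delta_2^2\,(\Delta_1+\Delta_2+R)} .\tag{24}$$

Both integrals can be done by partial fractions. With $x_i=D_i/D$,

$$I=-\Big[\frac{\ln x_2}{D_1}+\frac{\ln x_1}{D-D_1}+(1\leftrightarrow2)\Big]-\frac{2M}{R},\tag{25}$$

$$M=\ln x_1\ln x_2+{\rm Li}_2(1-x_1)+{\rm Li}_2(1-x_2)-\pi^2/6 .$$

For $k_2\to\infty$, the first term of Eq. (25) contains $1/bk_2^3$ and the others sum to $-1/bk_2^3$. There is therefore no logarithmic subdivergence.

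To extract the overall logarithm, put $k_1=ky$ and $k_2=kz$ with $z=1-y$. By homogeneity we may set $k=b=1$ and define

$$6\sigma=\int_0^1dy\,[\,y^2z^2I\,]_3 ,\tag{26}$$

where $[\cdots]_3$ is the coefficient of $p^3$. The terms $y^{-2}$ and $y^{-3}$, and their images under $y\leftrightarrow z$, must be omitted. They represent the products of powers $p^3/k_1^2$ and $p^3(k_1+k_2)/k_1^3$, which give no logarithm when each phonon has its own cutoff. They are removed by the one-loop shifts of $q_*$ and $P_*$.

Let $w=1+y$ and $r=1+y+y^2$. We need

$$\ln x_1=3\ln y+\frac{3z}{y}\,p-\frac{3zw}{2y^2}\,p^2+O(p^4),$$

$$D_1=y(y^2+3py+3p^2),\quad D-D_1=z(r+3wp+3p^2),\quad R=3yz(1+2p).$$

The first term of Eq. (25) contributes

$$\sigma_1=\int_0^1\!\Big(\frac{27z^2\ln z}{y^4}-\frac{18}{y^2}+\frac9y+\frac92\Big)dy=\frac92-\sum_{l\ge4}\frac{54}{l(l-1)(l-2)(l-3)}=\frac32 .$$

Here the $1/y$ terms cancel, and the higher poles have been omitted as explained.

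The second term contributes

$$\sigma_2=-\int_0^1\!\Big[27y^2z\Big(\frac{2w}{r^3}-\frac{3w^3}{r^4}\Big)\ln y+9yz^2\Big(\frac{3w^2}{r^3}-\frac1{r^2}\Big)+\frac{9z^2w^2}{2r^2}\Big]dy=-3 .$$

The factor multiplying $\ln y$ is the derivative of $9y^3(y^3-3y-1)/r^3$, so one integration by parts leaves a rational integrand.

The last term contributes $\sigma_3=-\frac23(L+2N+2\pi^2/9)$. Here $L$ and $N$ are the integrals $\int_0^1yz\,[X/(1+2p)]_3\,dy$ for $X=\ln x_1\ln x_2$ and $X={\rm Li}_2(1-x_1)$, respectively. The first is

$$L=-6-2\Big(\frac{3\pi^2}2-\frac{35}4\Big)+4(-2)-8\Big(\frac{37}{12}-\frac{\pi^2}4\Big)=-\pi^2-\frac{127}6 .$$

The second is the sum of three integrals. With $Y=\frac{5\sqrt3}{4}\pi-\frac94\ln3$ and the trigamma function $\psi'$, they are

$$\int_0^1 yz^2\Big[\frac9{r^2}-\frac{9(1+3y)}{2r}\Big]dy=Y-\frac92,$$

$$\int_0^1 3yz\ln y\Big[\frac{9(1+y^3)}{2r^3}-\frac{9(1+3y)}{2r^2}+\frac{3y(1+5y)}{r}\Big]dy=\frac{29}4-Y-\frac{\pi^2}2-\psi'(\tfrac13)+4\psi'(\tfrac23),$$

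$$-8\int_0^1 yz\,{\rm Li}_2(1-y^3)\,dy=\frac{19}3+\frac{4\pi^2}9-4\psi'(\tfrac23).$$

These follow from partial fractions, integration by parts and the expansion of $1/r=(1-y)/(1-y^3)$. Their sum is $N=\frac{109}{12}-\frac{\pi^2}{18}-\psi'(\frac13)$.

From $6\sigma=2\sigma_1+2\sigma_2+\sigma_3$ we find

$$\sigma=-\frac16+\frac{8\pi^2}{81}+\frac29\,\psi'(\tfrac13)\approx3.05 .\tag{27}$$

The logarithmic part of $\varepsilon^{(4)}$ is $27\sigma(\lambda^2/b)\,p^3\ln(\Lambda/|p|)$. Together with the one-loop term this gives

$$B=\frac{9\lambda(\sigma\lambda-a)}{b}+O(b^{-2}),\qquad \gamma=\frac\lambda b+O(b^{-2}).\tag{28}$$

## VI. Results

### A. $S(\vec q,\omega)$ at the sonic point

Equations (21) and (28) give two stable limits of the flow.

*Case I: vanishing recoil.* For every $a>0$ and every $\eta$, the point $b=0$ is attractive. For small $\eta$ it attracts all $b>0$. Equation (21) gives $b\simeq a/(9\eta t)$, and Eq. (23) then gives $\gamma\simeq\eta-\zeta/t$ with an integrable remainder. Thus $G\propto\tau^{-\eta}t^{\zeta}$. Inverting the Laplace transform, we obtain

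$$\boxed{\,S(q_*,\omega)\propto E^{\eta-1}\Big(\ln\frac{E_\Lambda}{E}\Big)^{\zeta},\qquad \eta=\frac{(cq_*+n\,\partial\varepsilon/\partial n)^2}{24\pi^2\,mnc^2\,a}\,}\tag{29}$$

with $\zeta$ given by Eq. (22). On approaching the sonic point with $P\ge P_*$, Eq. (11) gives

$$Z\propto(c-v)^{3\eta/2}\,|\ln(c-v)|^{\zeta}.\tag{30}$$

Because $b(t)\to0$, the whole line shape for $E\sim E_0$ tends to Eq. (17). That formula joins the linear wing to the edge.

*Case II: growing recoil.* If $a<\sigma\lambda$, a sufficiently large $b$ keeps growing. This condition includes all normal phonon dispersions. Equation (28) gives $b^2\simeq18\lambda(\sigma\lambda-a)\,t$, and the expansion improves along the flow. Integrating $\gamma$, we find

$$\boxed{\,S(q_*,\omega)=\frac{\mathcal A}{E}\exp\Big[-\kappa\sqrt{\ln\frac{E_\Lambda}{E}}+O\Big(\ln\ln\frac{E_\Lambda}{E}\Big)\Big],\qquad \kappa^2=\frac{2\lambda}{9(\sigma\lambda-a)}\,}\tag{31}$$

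and

$$\ln Z\simeq-\kappa\big(\tfrac32|\ln(c-v)|\big)^{1/2}.\tag{32}$$

For linear phonon dispersion, $\kappa=(2/9\sigma)^{1/2}\approx0.27$ is a pure number.

*Dispersion.* In both cases the dispersion at $P_*$ is

$$\varepsilon(q)\simeq\varepsilon_*+c(q-q_*)-b(t)(q-q_*)^3,\qquad t=3\ln\frac{\Lambda}{|q-q_*|}.\tag{33}$$

Its third derivative at $q_*$ vanishes in case I and diverges in case II.

*Absence of the peak.* The conclusion $Z(q_*,P_*)=0$ does not depend on which limit is reached. A finite weight would require $\int\gamma\,dt<\infty$. By Eq. (28), $b$ cannot grow faster than $\sqrt t$, so the integral diverges along any flow to large $b$. It also diverges along a flow to $b=0$.

When $\eta$ is not small, we have not excluded a further fixed point at finite $b$. At such a point scale invariance makes $G$ a pure power. Its exponent could vanish only if no continuum were excited, which requires $\lambda=0$. The weight would vanish there as well.

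### B. Size of the effect in helium

A rough estimate follows from the data of Refs. [7,8] between 10 and 24 bar. We take $c\approx2.5$ K nm, $mnc^2\approx1.3\times10^3\ \mathrm{K\,nm^{-3}}$ and $q_*\approx23\ \mathrm{nm}^{-1}$, about $3\ \mathrm{nm}^{-1}$ above the roton minimum $q_R$. The density dependence of the roton gap, momentum and mass gives $n\,\partial\varepsilon/\partial n\approx-20$ K. With $b\approx c/[3(q_*-q_R)^2]$ we obtain

$$\lambda\approx4\times10^{-3}\ \mathrm{K\,nm^3},\qquad b\approx0.1\ \mathrm{K\,nm^3},\qquad \alpha\approx0.04 .$$

The flow thus starts at weak coupling, and $b$ changes slowly. Over the first few decades below about 1 K, Eqs. (10), (11) and (15) give

$$S(q_*,\omega)\propto E^{\alpha-1},\qquad Z\propto(c-v)^{3\alpha/2}.\tag{34}$$

This is the regime relevant to experiment, since the limits (29) and (31) are approached only logarithmically. At the sonic point the apparent weight of the peak should fall by roughly ten percent for each tenfold improvement in resolution. The enhanced intensity seen above the near-sonic roton branch [7] is qualitatively consistent with Eq. (14), but it does not test Eq. (34).

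The boundary $a=\sigma\lambda$ corresponds to $a/c\approx5\times10^{-3}\ \mathrm{nm}^2$. The measured $a/c$ falls from $1.55\times10^{-2}\ \mathrm{nm}^2$ at zero pressure to zero near 20 bar [8]. Deciding which case applies to helium therefore requires an accurate value of $P_*$.

### C. Comparison with other calculations

Without phonons, the SW susceptibility gives a finite $Z$ and a gap at $q_*$. Adding phonons to its iteration scheme would not produce the correct edge. That scheme dresses the internal lines of the self energy but contains no crossed phonon lines.

The consequence is easily seen for $b=0$. The self energy of such a scheme is $-\eta\,G(\tau)/\tau^2$. To leading logarithmic accuracy its Dyson equation reads $1/G=1+\eta\int_0^tG\,dt'$, with the solution

$$G=(1+2\eta t)^{-1/2}.$$

The exact result is $e^{-\eta t}$, and the two differ already at order $\eta^2t^2$. The self energy of Refs. [6,7] also has a frequency-independent vertex and lacks these singular vertex corrections.

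Power-law edges with thermodynamically determined exponents are familiar in one dimension [16]. A flow resembling case I was found for impurities in two-dimensional vortex lattices [17]. In bulk helium the effect arises because the sonic condition confines the important phonons to a narrow forward cone.

## VII. Conclusions

We have calculated the roton peak and the adjacent multiphonon continuum together, without assuming momentum-independent quasiparticle interactions. Our findings are as follows.

(i) The sharp peak disappears at the sonic point. This singularity is distinct from the three decay thresholds of Pitaevskii.

(ii) The peak is replaced by an edge. Its two stable forms are Eqs. (29) and (31), and their exponents contain no fitted interaction.

(iii) Near the sonic point the weight vanishes according to Eq. (30) or Eq. (32). In case I the limiting line shape is Eq. (17).

(iv) At accessible energies we expect the power law (34), with $\alpha$ of a few percent.

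These results rest on the assumptions of Sec. II and on standard renormalization group reasoning. They are not a mathematical theorem about the interatomic Hamiltonian. They concern the neighborhood of the roton line and do not address the strength at 30–50 K that SW found missing.

## References

1. L. P. Pitaevskii, Sov. Phys. JETP **9**, 830 (1959).
2. J. Szwabiński and M. Weyrauch, arXiv:cond-mat/0102165.
3. J. Gavoret and P. Nozières, Ann. Phys. (N.Y.) **28**, 349 (1964).
4. A. Zawadowski, J. Ruvalds and J. Solana, Phys. Rev. A **5**, 399 (1972).
5. F. Pistolesi, Phys. Rev. Lett. **81**, 397 (1998).
6. C. E. Campbell, E. Krotscheck and T. Lichtenegger, Phys. Rev. B **91**, 184510 (2015).
7. K. Beauvois *et al.*, Phys. Rev. B **97**, 184520 (2018); arXiv:1802.08120.
8. H. Godfrin *et al.*, Phys. Rev. B **103**, 104516 (2021); arXiv:2012.09067.
9. A. V. Burkova, Sov. Phys. JETP **54**, 320 (1981).
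10. S. V. Iordanskii and L. P. Pitaevskii, Sov. Phys. JETP **49**, 386 (1979).
11. Y. Castin, arXiv:2007.10678.
12. O. W. Dietrich, E. H. Graf, C. H. Huang and L. Passell, Phys. Rev. A **5**, 1377 (1972).
13. L. D. Landau and I. M. Khalatnikov, Zh. Eksp. Teor. Fiz. **19**, 637 (1949).
14. T. D. Lee, F. E. Low and D. Pines, Phys. Rev. **90**, 297 (1953).
15. K. D. Schotte and U. Schotte, Phys. Rev. **182**, 479 (1969).
16. A. Imambekov, T. L. Schmidt and L. I. Glazman, Rev. Mod. Phys. **84**, 1253 (2012).
17. M. A. Caracanhas and R. G. Pereira, arXiv:1409.6279.
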